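\documentclass[aps,pra,amssymb,amsmath,twocolumn]{revtex4-1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Computing exponentially faster than the computation quantum speed limit,\\ and the limit that replaces it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A qubit that keeps intermediate data in nonorthogonal states can process a string faster than the quantum speed limit permits for classical memory, but only by a factor that is at most linear in the string length. I show that, for error-free computations at fixed energy uncertainty or fixed mean energy, this factor can be exponential. For fixed strength of control fields, I find the exact minimal time per character, and an algorithm whose gain exceeds that of any single qubit by an arbitrarily large factor. When errors are tolerated, a universal limit reappears: the product of time and energy uncertainty must grow at least as the square root of the number of switches that a classical memory needs. This law is tight, and it has no analog for the mean energy.
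\end{abstract}

\maketitle

{\it Introduction.} A classical memory changes its content by moving to an orthogonal quantum state. Such a switch takes at least the time
\begin{equation}
\tau_c=h/(4\Delta E),
\label{qsl}
\end{equation}
where $\Delta E$ is the energy uncertainty \cite{mt}. The same bound holds with $\Delta E$ replaced by the field strength $B=\|\hat H\|\ge\Delta E$ or, for a constant Hamiltonian, by the mean energy $E$ above the ground state \cite{ml}. These bounds are often read as limits on the speed of computation \cite{lloyd}.

Sinitsyn showed that one qubit evades this reading \cite{sinitsyn}. His task is to read $N$ bits and name one of the numbers $0$ and $n$ that differs from the Hamming weight modulo $2n$. A spin that turns by $\pi/n$ at each unit solves it without errors in the time $\tau_c/n$ per character. The gain $n$ cannot exceed $N$, because for $n>N$ the answer is known in advance. Jordan's construction \cite{jordan} also has a gain that is linear in the size of the computation.

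In this article, I will go beyond the linear gain and determine how far one can go. The results are as follows.

(i) With the pulses of Ref.~\cite{sinitsyn} and $k$ qubits, the error-free gain rises from $n$ to about $n2^{(k-1)/2}$ at fixed $\Delta E$, and to $n(2^k-1)$ at fixed $E$. The former is optimal up to a constant factor.

(ii) At fixed $B$, a single $D$-level system gains at least $n\sqrt D$ on a larger alphabet. The greatest possible error-free gain at fixed $B$ is found exactly for every alphabet and length.

(iii) If a problem needs $W$ classical switches when a constant error is allowed, then every quantum memory needs $T\Delta E=\Omega(\hbar\sqrt W)$, where $T$ is the total time. The exponent is optimal.

(iv) No such law holds for $E$. At fixed mean energy, the error-tolerant speedup rises from $O(\sqrt N)$ for the qubit of Ref.~\cite{sinitsyn} to $N^{1-\kappa}$, with any $\kappa>0$.

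{\it Rules of comparison.} Characters $x_1,\ldots,x_N$ arrive once, in order, at intervals $\tau$. They are binary unless stated otherwise. A quantum memory is a finite-dimensional system that includes all ancillas and starts in a fixed pure state $|u\ra$. During the $t$th interval it is driven by a pulse that depends only on $t$ and $x_t$. Pulses may have any shape, except that they are constant within each interval whenever $E$ is the constrained energy. A final measurement gives the answer. As in Ref.~\cite{sinitsyn}, I count the time of processing, and not the one-time preparation and readout.

I will use the geometric form of (\ref{qsl}): the angle $\arccos|\la\psi|\psi'\ra|$ between two states on a trajectory is at most the length
\begin{equation}
L=\hbar^{-1}\int\Delta E\,dt
\label{length}
\end{equation}
of the trajectory between them \cite{aa}.

The next state of a classical memory is any function of its present state, of $t$ and $x_t$, and of a free random seed. The answer is a function of the final state and the seed. Only switches, i.e., changes of the state, are charged.

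A problem is {\it nontrivial} if each answer is wrong for some input. An error-free classical machine must then sometimes switch, so it needs $\tau\ge\tau_c$. The {\it gain} of a quantum algorithm is $G=\tau_c/\tau$, with a subscript for the energy whose maximal value is held fixed. This is the measure used in Ref.~\cite{sinitsyn}. I will also make a stricter comparison, in which the classical machine is free of the clock and spends only the time $W\tau_c$ on its $W$ switches.

{\it The remainders of several Hamming weights.} Let the input consist of $k$ consecutive strings of length $m\ge n$, with Hamming weights $w_1,\ldots,w_k$, so that $N=km$. The task is to name $y\in\{0,1\}^k$ such that
\begin{equation}
(w_1,\ldots,w_k)\not\equiv(ny_1,\ldots,ny_k)\pmod{2n}.
\label{task}
\end{equation}
For $k=1$ this is the problem of Ref.~\cite{sinitsyn}.

Let me first bound the classical cost. Say that a position $t$ is {\it inspected} if, for the given seed and present state, the two values of $x_t$ lead to different states. Changing the uninspected characters affects neither the history of states nor the answer. If every string had $2n-1$ uninspected positions, we could give each $w_j$ any remainder and make the answer wrong. An error-free machine therefore inspects at least $m-2n+2$ positions. On a uniformly random input, each inspection causes a switch with probability at least $1/2$. Hence, even on average,
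\begin{equation}
W\ge m/2-n+1.
\label{classical}
\end{equation}

The quantum algorithm uses $k$ qubits. Set $D=2^k$ and $|\pm\ra=(|0\ra\pm|1\ra)/\sqrt2$, and prepare
\begin{equation}
|u\ra=\frac{\sum_{y\ne0}|y\ra}{\sqrt{D-1}}
=\frac{\sqrt D\,|+\ra^{\otimes k}-|0\ra^{\otimes k}}{\sqrt{D-1}}.
\label{state}
\end{equation}
A zero triggers nothing. A unit in the $j$th string triggers a pulse on the $j$th qubit:
\begin{equation}
\hat H_j=\frac{\pi\hbar}{n\tau}\,|-\ra\la-|_j .
\label{pulse}
\end{equation}
At the end, each qubit is measured in the basis $|0\ra,|1\ra$, and the outcome is returned as the answer.

Exactly $n$ pulses (\ref{pulse}) make a NOT gate. If $w_j\equiv nz_j$ modulo $2n$ for all $j$, with $z\in\{0,1\}^k$, then the final state is proportional to $\sum_{y\ne z}|y\ra$. The only wrong answer, $y=z$, never occurs. For all other inputs every answer is correct. So, the algorithm makes no errors.

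The projector $|-\ra\la-|_j$ annihilates the large term $|+\ra^{\otimes k}$ in (\ref{state}). Its expectation value is thus $1/[2(D-1)]$, and this value is conserved because all pulses commute. During every pulse,
\begin{equation}
E=\frac{h}{4n\tau(D-1)},\qquad \Delta E=E\sqrt{2D-3}.
\end{equation}
The gains are
\begin{equation}
G_{\Delta E}=\frac{n(2^k-1)}{\sqrt{2^{k+1}-3}},\qquad G_E=n(2^k-1).
\label{gain}
\end{equation}
Both equal $n$ at $k=1$ and grow exponentially with $k$. In the stricter comparison, (\ref{classical}) gives a speedup of at least $G/(4k)$ when $m\ge4n$. For fixed $m$ and $n$, this speedup of processing is exponential in $N$. For fixed $k$ and $n$, it persists as $m\to\infty$, where preparation and readout are negligible.

{\it Optimality of the gain.} I will show that every error-free algorithm for (\ref{task}), with any memory and any pulses, obeys
\begin{equation}
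G_{\Delta E}\le\pi n\,(2^{k/2}+k/2).
\label{upper}
\end{equation}

An idle ancilla changes none of the energies, so we may take the final measurement to be given by projectors $\Pi_y$. Consider vectors $\phi_z$ labeled by $z\in\mathbb Z_q^r$, and their Fourier expansion $\phi_z=\sum_s\zeta^{s\cdot z}v_s$, where $\zeta=e^{2\pi i/q}$. Suppose that each $\Pi_y$ annihilates some vector $\phi_{z(y)}$. Summing these conditions over $y$ gives $v_0+\sum_{s\ne0}V_sv_s=0$, where each $V_s=\sum_y\zeta^{s\cdot z(y)}\Pi_y$ is unitary. Therefore,
\begin{equation}
\|v_0\|\le\sum_{s\ne0}\|v_s\|.
\label{polygon}
\end{equation}

For $z\in\mathbb Z_2^k$, take the input whose $j$th string consists of $n$ copies of $z_j$ followed by zeros. Let $|\psi_z\ra$ be the final state, and set $\phi_z=|\psi_z\ra\la\psi_z|\psi_0\ra$. The answer $z$ is wrong for this input, so $\Pi_z\phi_z=0$ and (\ref{polygon}) applies.

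Put $\gamma=n\tau\Delta E/\hbar$. If $z$ and $z'$ differ in one bit, the two evolutions receive different pulses only during $n$ consecutive intervals. There, each state moves by an angle at most $\gamma$, and the later common pulses preserve the angle between them. The operator norm of the difference of two pure-state projectors is the sine of this angle, so $\|\phi_z-\phi_{z'}\|\le2\gamma$.

This has two consequences. Since $v_0$ is the average of $\phi_z$, while $\|\phi_0\|=1$ and the average weight of $z$ is $k/2$, we have $\|v_0\|\ge1-k\gamma$. By Parseval's identity, $\sum_{s:s_j=1}\|v_s\|^2\le\gamma^2$ for each $j$, so that $\sum_s|s|\,\|v_s\|^2\le k\gamma^2$, where $|s|$ is the weight of $s$. Now (\ref{polygon}) and the Cauchy--Schwarz inequality give
\begin{equation}
1-k\gamma\le\gamma\left[k\sum_{l=1}^k\binom kl\frac1l\right]^{1/2}\le2\gamma\,2^{k/2}.
\end{equation}
The last step uses $1/l\le2/(l+1)$ and $\sum_l\binom kl/(l+1)\le2^{k+1}/(k+1)$. As $G_{\Delta E}=\pi n/(2\gamma)$, this proves (\ref{upper}).

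More than one qubit is also necessary for a superlinear $G_{\Delta E}$ or $G_B$. Let a $D$-level memory solve any nontrivial problem without errors, and let all final states lie within an angle $L\le\pi/2$ of $|u\ra$. Each operator $\Pi_y\ge0$ of a general measurement annihilates some final state, so $\la u|\Pi_y|u\ra\le\sin^2\!L\;{\rm Tr}\,\Pi_y$. The sum over $y$ gives $1\le D\sin^2L$. Hence, for any alphabet,
\begin{equation}
G_B\le G_{\Delta E}\le\frac{\pi N}{2\alpha},\qquad\alpha\equiv\arcsin\frac1{\sqrt D}.
\label{dim}
\end{equation}
For a single qubit this bound is $2N$.

{\it Fixed strength of control fields.} The state (\ref{state}) reduces $E$ and $\Delta E$, but the field stays as strong as in Ref.~\cite{sinitsyn}. The next example reduces the field itself, and it needs only one particle.

Let the alphabet contain a blank, letters $a=1,\ldots,D$, and their inverses $\bar a$. A string is reduced by deleting blanks and then repeatedly deleting adjacent pairs $a\bar a$ or $\bar aa$. Given $n\le N$, the task is to name a letter $b\in\{1,\ldots,D\}$ such that the input does {\it not} reduce to $n$ copies of $b$.

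An error-free classical machine needs more than $(N-n)/2$ switches in its worst run. To see this, fix the seed and feed the machine a character that causes a switch whenever one exists. Call the other positions free, since their contents do not affect the run. Suppose that there are $W\le(N-n)/2$ switches and that the answer is $b$. Choose a nonfree position that has a free neighbor, put the inverse character (a blank for a blank) in that neighbor, and delete both. Repeat this in the shortened string until no nonfree positions remain. There are $N-2W\ge n$ free positions left. Filling them with $n$ copies of $b$ and blanks makes the answer wrong. Unlike (\ref{classical}), this bound concerns the worst run and not the average.

The quantum memory is a $D$-level system with $|u\ra=D^{-1/2}\sum_a|a\ra$. The letter $a$ rotates the real plane spanned by $|u\ra$ and $|a\ra$ by the angle $\alpha/n$, turning $|u\ra$ away from $|a\ra$. The letter $\bar a$ makes the inverse rotation, and a blank does nothing. The product of rotations depends only on the reduced string. The initial angle between $|u\ra$ and $|b\ra$ is $\pi/2-\alpha$, so a string that reduces to $n$ copies of $b$ leads to a state orthogonal to $|b\ra$. Measuring the level thus always gives a correct answer. Each pulse has $B=\hbar\alpha/(n\tau)$, and
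\begin{equation}
G_B=\frac{\pi n}{2\alpha}\ge n\sqrt D.
\label{qudit}
\end{equation}
At $n=N$ this attains (\ref{dim}). At $n=N/2$ the problem needs more than $N/4$ classical switches, and the gain still exceeds that of any qubit by a factor of at least $\sqrt D/4$.

The larger alphabet is unavoidable. For $q$ letters and any size of memory, the smallest time per character at which some nontrivial problem can be solved without errors is exactly
\begin{equation}
\tau_{\min}=\frac\hbar B\arctan\frac{2^{1/N}-1}{\sqrt{q-1}}.
\label{exact}
\end{equation}

For the lower bound, put $\theta=B\tau/\hbar$. We may assume that $\theta\le\pi/4$. Write the evolution operator for the letter $a\in\mathbb Z_q$ at step $t$ as $U_{t,a}=\sum_l\zeta^{la}A_{t,l}$. Unitarity implies $\sum_lA_{t,l}^\dagger A_{t,l}=1$. Any unit vector $v$ moves along the unit sphere with speed at most $B/\hbar$, so ${\rm Re}\la v|U_{t,a}|v\ra\ge\cos\theta$. Averaging over $a$ gives $\|A_{t,0}v\|=\cos\varphi$ with $0\le\varphi\le\theta$. It follows that
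\begin{align}
\sum_l\|A_{t,l}v\|&\le\cos\varphi+\sqrt{q-1}\sin\varphi\nonumber\\
&\le\cos\theta+\sqrt{q-1}\sin\theta.
\end{align}
The final states, labeled by the inputs $x\in\mathbb Z_q^N$, have Fourier components $v_s=A_{N,s_N}\cdots A_{1,s_1}|u\ra$. They obey (\ref{polygon}) because the problem is nontrivial. Thus,
\begin{equation}
2\cos^N\!\theta\le\sum_s\|v_s\|\le(\cos\theta+\sqrt{q-1}\sin\theta)^N,
\label{chain}
\end{equation}
which means that $\tau\ge\tau_{\min}$.

The bound is attained by the task of naming any string other than $x$. Let $x_t$ rotate a fresh $q$-level system by $\theta$, from $|0\ra$ to $\cos\theta|0\ra+(q-1)^{-1/2}\sin\theta\sum_{l\ne0}\zeta^{lx_t}|l\ra$. The final state is $\sum_sc_s\zeta^{s\cdot x}|s\ra$ with $c_s>0$. Here $c_0=\cos^N\theta$, and $\sum_sc_s$ equals the right side of (\ref{chain}), so $c_0=\sum_{s\ne0}c_s$ at $\tau=\tau_{\min}$. A measurement in the orthonormal basis $q^{-N/2}(|0\ra-\sum_{s\ne0}\zeta^{s\cdot y}|s\ra)$, $y\in\mathbb Z_q^N$, then never returns $y=x$.

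For long binary strings, the best $G_B$ is therefore $\pi N/(2\ln2)$ to leading order. For $q=2D+1$ and $n\propto N$, the gain (\ref{qudit}) is within a constant factor of the optimum.

{\it Gambling example and error propagation.} The problem (\ref{task}) describes $k$ copies of the roulette of Ref.~\cite{sinitsyn}. A player names a joint position in which each pointer is at $0$ or $n$, and loses only if exactly that position comes up. With ten qubits, Eq.~(\ref{gain}) lets the player follow the pointers about $22.6$ times faster than with one qubit at the same $\Delta E$, and $1023$ times faster at the same $E$.

The pulses need not be exponentially precise. If the $j$th qubit accumulates an extra rotation angle $\beta_j$, then (\ref{state}) gives the probability of the losing answer as
\begin{equation}
P=\frac{\big|1-\prod_j\frac12(1+e^{-i\beta_j})\big|^2}{D-1}\le\frac{(\sum_j|\beta_j|)^2}{4(D-1)}.
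\end{equation}
However, a blind guess loses with probability at most $1/D$. The gains (\ref{gain}) and (\ref{qudit}) matter only when the acceptable risk is below this value. It remains to find what is possible when a constant error is acceptable.

{\it Speed limit for computations with errors.} Suppose that a quantum algorithm has length (\ref{length}) at most $L>0$ on every admissible input. No restriction is placed on the alphabet, the dimension, or the field strength. I claim that, for any $\eta>0$, a classical machine reproduces its distribution of answers within total variation distance $\eta$, on every admissible input, with a mean number of switches
\begin{equation}
W\le8L^2/\eta^2.
\label{simulation}
\end{equation}
Let $W_\epsilon$ be the least mean number of switches, on the worst input, with which the problem can be solved classically with error probability at most $\epsilon$. By (\ref{simulation}), every quantum algorithm with error at most $\epsilon$ obeys
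\begin{equation}
\int_0^T\Delta E\,dt\ge\hbar\eta\sqrt{W_{\epsilon+\eta}/8}.
\label{law}
\end{equation}

To prove (\ref{simulation}), let the classical machine keep a description of a density matrix $\sigma$, initially $|u\ra\la u|$. The difficulty is that a pulse that barely moves the true state may move a nearby estimate very fast. The update rule must not follow such motion switch by switch, although it has no access to the true state.

Let $U$ be the evolution operator for the present character. For $0<p\le1$, define the density matrices
\begin{equation}
\mu=p\sum_{j=0}^\infty(1-p)^jU^j\sigma U^{-j},\qquad\nu=U\mu U^\dagger,
\label{resolvent}
\end{equation}
which satisfy $\mu=p\sigma+(1-p)\nu$. Fix $\delta>0$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. If $\|\mu-\sigma\|_2=\delta$ for some $p$, take the largest such $p$ and replace $\sigma$ by $\nu$ with probability $p$. If there is no such $p$, keep $\sigma$ and put $p=0$.

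Let $\rho$ and $\rho'=U\rho U^\dagger$ be the true states before and after the pulse, and let $\sigma'$ be the new estimate. The function $F(\rho)=\|\sigma-\rho\|_2^2-\|\nu-\rho\|_2^2$ equals $2\,{\rm Tr}[(\nu-\sigma)\rho]$ plus a term independent of $\rho$. For any $p>0$, the average over the random choice is
\begin{equation}
\mathbb E\|\sigma'-\rho'\|_2^2=\|\nu-\rho'\|_2^2+(1-p)F(\rho').
\end{equation}
By unitarity, $\|\nu-\rho'\|_2=\|\mu-\rho\|_2$. Expanding $\mu=p\sigma+(1-p)\nu$ gives
\begin{align}
\|\mu-\rho\|_2^2={}&\|\sigma-\rho\|_2^2-(1-p)F(\rho)\nonumber\\
&-p(1-p)\|\nu-\sigma\|_2^2.
\end{align}
Since $(1-p)(\nu-\sigma)=\mu-\sigma$, these combine into the identity
\begin{align}
\mathbb E\|\sigma'-\rho'\|_2^2={}&\|\sigma-\rho\|_2^2+2\,{\rm Tr}[(\mu-\sigma)(\rho'-\rho)]\nonumber\\
&-p(1-p)\|\nu-\sigma\|_2^2.
\label{identity}
\end{align}
When $\|\mu-\sigma\|_2=\delta$, the subtracted term is $p\delta^2/(1-p)\ge p\delta^2$. Consequently,
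\begin{equation}
\mathbb E\|\sigma'-\rho'\|_2^2+p\delta^2\le\|\sigma-\rho\|_2^2+2\delta\|\rho'-\rho\|_2.
\label{step}
\end{equation}
In the other case, $\|\mu-\sigma\|_2<\delta$ for all $p$, because $\mu$ is continuous in $p$ and equals $\sigma$ at $p=1$. Letting $p\to0$ in (\ref{identity}), where $\nu$ stays bounded, gives (\ref{step}) with $p=0$.

For pure states, $\|\rho'-\rho\|_2$ is $\sqrt2$ times the sine of the angle between them. Averaging (\ref{step}) and summing over all characters thus gives, for the final $\sigma$ and $\rho$,
\begin{equation}
\mathbb E\|\sigma-\rho\|_2^2+\delta^2W\le2\sqrt2\,\delta L.
\end{equation}
The choice $\delta=\eta^2/(2\sqrt2L)$ yields (\ref{simulation}) and $\mathbb E\|\sigma-\rho\|_2\le\eta$. The machine answers $y$ with probability ${\rm Tr}(\Pi_y\sigma)$. Since $\rho$ has rank one, $\rho-\sigma$ has at most one positive eigenvalue. The trace distance between $\rho$ and $\sigma$ is therefore at most $\|\sigma-\rho\|_2$, which proves the claim.

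Each switch here can be the flip of a single bit. It suffices to keep one bit for each possible pair $(t,x_t)$ and to raise it when $\sigma$ is replaced, because the raised bits determine $\sigma$. The effort of evaluating $p$ is not counted. So, (\ref{simulation}) bounds the number of orthogonal transitions, and does not assert an efficient classical simulation.

{\it Tightness of the square root.} Take (\ref{task}) with $k=1$ and $N=4n^2$. The qubit solves it with $L\le\pi N/(2n)=\pi\sqrt N$. I will show that
\begin{equation}
W_{1/3}\ge N/648,
\label{tight}
\end{equation}
so that the exponent in (\ref{law}) cannot be improved.

Let $P_0$ and $P_1$ be the uniform distributions on strings of weights $N/2$ and $N/2+n$. They require the answers $y=1$ and $y=0$, respectively. Suppose that $j\le N/4$ inspections have revealed $i$ units. Under $P_0$, the next inspected character is a unit with probability $p_0=(N/2-i)/(N-j)\in[1/3,2/3]$. Under $P_1$, this probability is $p_1=p_0+n/(N-j)$. The relative entropy of the second distribution of this character with respect to the first is at most $(p_1-p_0)^2/[p_0(1-p_0)]\le2/N$.

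Put $J=\lfloor N/36\rfloor$. By the chain rule and Pinsker's inequality, the joint distributions of the seed and the first $J$ inspected values differ by at most $1/6$ in total variation. These data determine whether the machine answers $y=1$ after at most $J$ inspections. That event has probability at most $1/3$ under $P_1$, and hence at most $1/2$ under $P_0$. But under $P_0$ the answer is $y=1$ with probability at least $2/3$, so more than $J$ inspections occur with probability at least $1/6$. Each of the first $J+1$ inspections causes a switch with conditional probability at least $1/3$. The mean number of switches is at least $(J+1)/18$, which gives (\ref{tight}).

A classical machine can always record the input with $N$ switches. Together with (\ref{simulation}), this gives $W\le\sqrt{8N}\,L/\eta$. In the stricter comparison, the largest error-tolerant speedup at fixed $\Delta E$ or $B$ is therefore of order $\sqrt N$, whatever the quantum memory.

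{\it Mean energy.} The qubit of Ref.~\cite{sinitsyn} has $E=\Delta E$, so its error-tolerant speedup is $O(\sqrt N)$ at fixed $E$ as well. A larger memory does better. I will use the following theorem \cite{ssw,bs}. For every $\kappa>0$ there is a family of partial Boolean functions $f$ of $M$ bits that can be computed with error at most $1/3$ by $Q=O(1)$ quantum queries, but require $\Omega(M^{1-\kappa})$ randomized classical queries. A quantum query to $z\in\{0,1\}^M$ is the operator $\prod_i(1-2\hat P_i)^{z_i}$, where the $\hat P_i$ are mutually orthogonal projectors.

Let the input have $Q$ blocks. Each block contains $M$ pairs of bits followed by one spacer, so $N=Q(2M+1)$. It is promised that the $i$th pair has parity $z_i$ in every block, with $z$ in the domain of $f$. The task is to find $f(z)$.

A unit in the $i$th pair triggers the pulse $(\pi\hbar/\tau)\hat P_i$, so a block performs one query. These pulses conserve all $\la\hat P_i\ra$, and $\sum_i\la\hat P_i\ra\le1$. Together they contribute at most $h$ to $\int E\,dt$. The spacer triggers the next input-independent unitary of the query algorithm. Any unitary is generated in the time $\tau$ by a constant Hamiltonian with spectrum in $[0,h/\tau)$. Thus,
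\begin{equation}
\int_0^TE\,dt\le2Qh,
\label{mean}
\end{equation}
regardless of $N$.

Conversely, a classical machine with error $1/3$ and mean cost $W$ gives a query algorithm for $f$. Run it on independent random pairs of the correct parities, generated as follows. If the machine inspects the first bit of a pair, query $z_i$ and draw the pair. Otherwise the first bit is irrelevant, and the second is uniformly random whatever $z_i$ is, so no query is needed. Each query comes with a switch with probability at least $1/2$, so the mean number of queries is at most $2W$. Aborting when $20W$ queries are exceeded adds at most $1/10$ to the error. A majority vote over a constant number of runs restores the error $1/3$. Hence, $W_{1/3}=\Omega(N^{1-\kappa})$.

At equal time-averaged mean energy, the quantum memory is therefore $\Omega(N^{1-\kappa})$ times faster, even in the stricter comparison and with a constant error allowed. In particular, $\Delta E$ cannot be replaced by $E$ in (\ref{law}).

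{\it Related prior work.} The setting and the pulses (\ref{pulse}) are those of Ref.~\cite{sinitsyn}. Counting by small rotations also appears in Refs.~\cite{hardy,ay}, and cancellation of letters by rotations is known in the theory of quantum automata \cite{bp}.

Jordan \cite{jordan} runs arbitrarily long circuits on a trajectory of bounded length. This agrees with (\ref{law}), because his input is built into the machine rather than delivered as a stream. Woods \cite{woods} obtains a quadratic advantage from squeezed control fields, with gate rates that remain within the usual speed limit. Meier and Yamasaki \cite{my} turn a query separation into an advantage in thermodynamic energy consumption, which is a different resource from the products of energy and time considered here.

Measurements that rule out a state have been studied extensively \cite{cfs,pbr,bjop}, and they are known to give very large error-free advantages in communication \cite{pjo}. The bit-flipped copies of (\ref{state}) have overlap $(D-2)/(D-1)$, which is the known threshold for such exclusion \cite{jrs}. For symmetric families of states, (\ref{polygon}) is the criterion of Refs.~\cite{jrs,diebra,yao}. The states that attain (\ref{exact}) at $q=2$ are those of Pusey, Barrett, and Rudolph \cite{pbr}, whose angle was shown to be optimal for that product family in Ref.~\cite{bjop}. I have added the use of exclusion to speed up stream processing, and bounds that hold for arbitrary sequences of noncommuting pulses.

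Rare random updates of a memory go back to Morris \cite{morris}, and the number of state changes was studied as a streaming cost in Ref.~\cite{jwz}. Random sampling of pulses has a quadratic cost in Refs.~\cite{campbell,chkt}. That cost is set by the operator norms, which can exceed $\Delta E$ exponentially, as the state (\ref{state}) shows. The matrix $\mu$ in (\ref{resolvent}) is a resolvent of the kind used in monotone operator theory \cite{minty}. To my knowledge, the randomized rule built on it, and the resulting bound in terms of the trajectory length alone, are new.

The separation behind (\ref{mean}) belongs to Refs.~\cite{ssw,bs}. Making a query by one pass over a stream is a known device \cite{montanaro}, as is charging a query by the weight of the state on which it acts \cite{by}. My contribution there is the translation to mean energy and classical switches.

{\it In conclusion}, the linear gain of a single qubit is far from the best that nonorthogonal memory states allow. Without errors, the gain can be exponential at fixed energy uncertainty or mean energy, and Eq.~(\ref{exact}) gives its exact ceiling at fixed field strength. With errors, the mean energy still permits a nearly linear speedup over the most economical classical machine. The energy uncertainty, on the other hand, imposes the limit (\ref{law}) on every quantum memory: the time grows at least as the square root of the number of classical switches.

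\end{document}
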